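\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\fdp}{\frac{d}{p}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Local and non-local capillary Navier-Stokes systems with large data: all critical $L^p$ spaces with $p<\infty$ and the optimal convergence rate}
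\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier-Stokes-Korteweg system and a class of non-local approximations with interaction range $\ee$, which contains the Gaussian and order parameter models. The viscosities depend on the density and the pressure need not be monotone. The initial density fluctuation and momentum are large elements of $\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$, without vacuum, for any $d\geq1$ and $1\leq p<\infty$. We prove existence and uniqueness on a time interval independent of $\ee$. The non-local solutions converge to the local one on every compact part of its lifespan, with rate $\ee^{\min(2,d,2d/p)}$ in a weaker Besov norm. We show that this exponent is optimal.
\end{abstract}

\section{Introduction}
\subsection{Presentation of the systems}

Diffuse interface models describe a liquid and its vapor by one density $\rho>0$ and one velocity $u$ on $\R^d$. In the barotropic case, the equations are
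$$
\begin{cases}
\p_t\rho+\div(\rho u)=0,\\
\p_t(\rho u)+\div(\rho u\otimes u)-\div S(\rho,\nabla u)+\nabla P(\rho)=\kappa\rho\nabla D[\rho],
\end{cases}
$$
with $S(\rho,\nabla u)=\mu(\rho)(\nabla u+{}^t\nabla u)+\lambda(\rho)\div u\,I_d$. We assume that $\kappa>0$ is constant, that $P,\mu,\lambda$ are smooth on $]0,\infty[$, and that $\mu>0$ and $\lambda+2\mu>0$. There is no sign condition on $P'$.

The local Korteweg system $(NSK)$ corresponds to $D[\rho]=\Delta\rho$. The non-local models (see C. Rohde \cite{R05}) use instead
$$
D[\rho]=\ee^{-2}(\phi_\ee*\rho-\rho),\qquad\phi_\ee=\ee^{-d}\phi(\cdot/\ee).
$$
We allow any potential such that $\hat\phi$ is real and even and
\begin{equation}\label{H}
\begin{gathered}
\hat\phi(\xi)<1\ \text{ for }\xi\neq0,\qquad|\nabla^k\hat\phi(\xi)|\leq C_k(1+|\xi|)^{-2-k}\ \text{ for }k\geq0,\\
\hat\phi(\xi)=1-|\xi|^2+Q(\xi)+O(|\xi|^6)\ \text{ near }0,
\end{gathered}
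\end{equation}
where $Q$ is a homogeneous polynomial of degree four. The choice $\hat\phi=e^{-|\xi|^2}$ gives the system $(NSRW_\ee)$ of \cite{CH}. The choice $\hat\phi=(1+|\xi|^2)^{-1}$, $\ee=1/\alpha$, gives the order parameter model $(NSOP_\alpha)$ of \cite{R10}. In both cases $Q\not\equiv0$.

Let $L_\ee$ be the multiplier with symbol $\ell_\ee(\xi)=\ee^{-2}(1-\hat\phi(\ee\xi))$, and let $L_0=-\Delta$. We take as unknown $U=(q,m)=(\rho-1,\rho u)$. All the models then read, for some $\ee\geq0$,
$$
\p_tq+\div m=0,\qquad\p_tm+\cN_\ee(U)=0,\leqno{(S_\ee)}
$$
where
$$
\cN_\ee(U)=\div\big(m\otimes u-S(\rho,\nabla u)\big)+\nabla P(\rho)+\kappa\rho\nabla L_\ee q,\qquad u=m/\rho.
$$

The study of $(NSK)$ in critical spaces began with R. Danchin and B. Desjardins \cite{DD}. Global results for small data in $L^p$-type spaces, for restricted ranges of $p$, can be found in \cite{CDX,SX}. For small data and $p=2$, the limit $\ee\to0$ was justified by F. Charve and B. Haspot \cite{CH,CHVP} and by F. Charve \cite{Cop}.

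The work closest to ours is that of F. Charve \cite{Ch}. Building on \cite{D07}, he treats large data in $\dot B^{d/2}_{2,1}\times\dot B^{d/2-1}_{2,1}$. He obtains a short existence time independent of $\ee$ and, on that interval, the rate $\ee^h$ at the cost of $h$ derivatives, where $h<1$ if $d=2$ and $h\leq1$ if $d\geq3$. His proof rests on $L^2$ inner products, and the case $p\neq2$ is left open there. Relative energy methods have been applied to related limits when the limit solution is smooth \cite{GLT,CRW}. For the incompressible analogue with $H^4\times H^3$ data, J. Kim and J. Shin \cite{KS} obtained the rate $\alpha^{-2}$.

Without capillarity, and for data $(q_0,u_0)\in\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$, local well-posedness holds for $p<2d$ \cite{D14} and fails for $p\geq2d$ \cite{CMZ,IO}; see \cite{D26} for $d=1$. It is known that the momentum improves the interactions from high to low frequencies, and this is used for small global solutions in \cite{SX,GSY}. We will see that no upper bound on $p<\infty$ is needed when the datum is the momentum.

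Our main tool is a stability estimate, uniform in $\ee$, whose proof uses no inner product. At each frequency and each point we freeze the coefficients in the Green function, as in the method of K. Chen, R. Hu and Q.-H. Nguyen \cite{CHN}. Above the frequency $1/\ee$ the density is not smoothed, so convection cannot be treated as a perturbation. We therefore freeze in a moving frame. This frame follows a density-weighted (Favre \cite{Fav}) average of the velocity, whose acceleration is controlled by the momentum equation. We also write the non-local force in divergence form, following the idea of Irving and Kirkwood \cite{IK}. For fixed $\ee>0$, existence and uniqueness rely on the Lagrangian approach of \cite{D14}.

\section{Statement of the results}

Throughout, $d\geq1$ and $1\leq p<\infty$. We write $B^\sigma=\dot B^\sigma_{p,1}$ and $f_j=\ddj f$; see the appendix for Besov spaces. Set
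$$
h_*=\min\Big(d,\frac{2d}p\Big),\qquad h_0=\min(2,h_*).
$$
To each $h\in[0,h_*]$ we attach the indices
$$
s=\fdp-h,\qquad r=1\ \text{ if }h<h_*,\qquad r=\infty\ \text{ if }h=h_*,
$$
and we use the notation
$$
|f|_\gamma=\|f\|_{\wt L^\gamma_TB^{d/p}},\qquad\|f\|_{\gamma,\sigma}=\|f\|_{\wt L^\gamma_T\dot B^\sigma_{p,r}},\qquad[U_0]_s=\|q_0\|_{\dot B^s_{p,r}}+\|m_0\|_{\dot B^{s-1}_{p,r}}.
$$

\subsection{Existence}

\begin{defi}
$E_\ee(T)$ is the set of pairs $U=(q,m)\in\mathcal C([0,T];B^{d/p}\times B^{d/p-1})$ such that $\inf\rho>0$ and such that $|q|_\infty$, $\|m\|_{\wt L^\infty_TB^{d/p-1}}$ and
$$
\cD_\ee(U)=|L_\ee q|_1+|m|_2+|u|_2+|\nabla u|_1
$$
are finite. For $U,\bar U\in E_\ee(T)$ we put $(a,n,z)=(q-\bar q,m-\bar m,u-\bar u)$ and
$$
\cF^s_\ee(U,\bar U)=\|a\|_{\infty,s}+\|L_\ee a\|_{1,s}+\|n\|_{2,s}+\|z\|_{2,s}+\|\nabla z\|_{1,s},\qquad\cE^s_\ee=\cF^s_\ee+\|n\|_{\infty,s-1}.
$$
The index $s$ is omitted from $\cE^s_\ee$ and $[\,\cdot\,]_s$ when $h=0$.
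\end{defi}

\begin{thm}\label{T1}
Let $U_0=(q_0,m_0)\in B^{d/p}\times B^{d/p-1}$ with $\inf(1+q_0)>0$. For every $\ee\geq0$, system $(S_\ee)$ has a unique maximal solution $U^\ee$ with datum $U_0$ that belongs to $E_\ee(T)$ for all $T$ less than its lifespan $T_\ee^*>0$. Moreover there exist $T,C>0$ such that
$$
T^*_\ee>T,\qquad\rho^\ee\geq1/C\quad\text{and}\quad\cE_\ee(U^\ee,0)\leq C\ \text{ on }[0,T],\qquad\text{for all }\ee\geq0.
$$
The same $T$ and $C$ work for all data in a neighborhood of $U_0$.
\end{thm}

\begin{rem}
If $d\geq2$ and $p<2d$, multiplication by $\rho$ is an isomorphism of $B^{d/p-1}$. One may then prescribe $u_0\in B^{d/p-1}$ instead of $m_0$, and $p=2$ gives the setting of \cite{Ch}. For $p\geq2d$ the two formulations differ.
\end{rem}

\subsection{Convergence}

\begin{thm}\label{T2}
Let $U_0$ be as in Theorem \ref{T1} and let $T<T_0^*$ be arbitrary. Then $T^*_\ee>T$ for all small $\ee$. For every $h\in[0,h_0]$ we have on $[0,T]$, as $\ee\to0$,
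$$
\cE_\ee^{\fdp-h}(U^\ee,U^0)=\begin{cases}o(\ee^h)&\text{if }h<2,\\O(\ee^2)&\text{if }h=2.\end{cases}
$$
In particular, the convergence holds in the critical norm.
\end{thm}

\begin{rem}
For $p=2$ and $d\geq2$ the rate is $\ee^2$, with summation index $r=\infty$ if $d=2$. If $h+1<h_*$, the identity $\bar\rho z=n-au$ and the usual product laws show that $\cE^s_\ee$ also controls $\|z\|_{\infty,s-1}$. Thus Theorem \ref{T2} contains the rates of \cite{Ch}.
\end{rem}

The exponent $h_0$ cannot be increased, even by weakening the topology. In the next statement, $T$ and the open ball $\mathbb B$ centered at $0$ are given by Theorem \ref{T1} for the zero datum.

\begin{thm}\label{T3}
If $h_*>2$, assume that $Q\not\equiv0$. There is a Schwartz vector field $\psi$, with $\hat\psi$ supported in $\{1\leq|\xi|\leq2\}$, such that the following holds.
\begin{enumerate}
\item For each $\beta>0$ there is $c>0$ such that, for every small $\ee$, some Schwartz datum $U_0\in\mathbb B$ with $[U_0]<\beta$ satisfies
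$$
\sup_{t\leq T}|\langle m^\ee(t)-m^0(t),\psi\rangle|\geq c\,\ee^{h_0}.
$$
\item If $h>h_0$, the data for which
$$
\sup_{t\leq T,\ y\in\R^d}|\langle m^\ee(t)-m^0(t),\psi(\cdot-y)\rangle|=O(\ee^h)
$$
form a meagre subset of $\mathbb B$.
\end{enumerate}
\end{thm}

\subsection{Order parameter model}

For $(NSOP_\alpha)$, the order parameter solves $-\Delta c+\alpha^2c=\alpha^2\rho^\ee$, that is $c=\phi_\ee*\rho^\ee$ with $\ee=1/\alpha$. Therefore
$$
c-\rho^\ee=-\ee^2L_\ee q^\ee,\qquad c-\rho^0=\phi_\ee*(q^\ee-q^0)-\ee^2L_\ee q^0.
$$
Since $\ee^2\ell_\ee(\xi)\leq C(\ee|\xi|)^h$ for $0\leq h\leq2$, Theorems \ref{T1} and \ref{T2} give $|c-\rho^\ee|_1=O(\alpha^{-2})$ and $\|c-\rho^0\|_{\infty,s}=O(\alpha^{-h})$ for all $h\leq h_0$.

We do not address the endpoint $p=\infty$, nor a density-dependent $\kappa$.

\section{Proof of Theorem \ref{T1}}

Except in Section \ref{fixed}, no constant depends on $\ee$. Assumption \eqref{H} implies
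\begin{equation}\label{symb}
\begin{gathered}
\ell_\ee(\xi)\sim\min(|\xi|^2,\ee^{-2}),\qquad|\xi|^k|\nabla^k\ell_\ee|\leq C_k\ell_\ee,\\
|\xi|^k|\nabla^k(\ell_\ee-\ell_0)|\leq C_k|\xi|^2\min(1,\ee^2|\xi|^2).
\end{gathered}
\end{equation}
With $\Lambda_j=\min(2^{2j},\ee^{-2})$ we thus have $\|L_\ee f_j\|_{L^p}\sim\Lambda_j\|f_j\|_{L^p}$, and $E_0(T)\subset E_\ee(T)$. We write $\cB(f,g)=f\nabla L_\ee g+g\nabla L_\ee f$. This expression is defined and estimated in Lemma \ref{Lcap}.

\subsection{Stability estimates with variable coefficients}

We call \emph{reference flow} any $\bar U\in E_0(T)$ such that $\p_t\bar q+\div\bar m=0$ and $\p_t\bar m\in L^1_TB^{d/p-1}$. Its \emph{residual} is $R_\ee=\p_t\bar m+\cN_\ee(\bar U)$.

\begin{thm}\label{T4}
Let $K\geq1$ and $h\in[0,h_*]$. There exist $\eta,C>0$ with the following property. Let $\ee\geq0$, let $U\in E_\ee(T)$ solve $(S_\ee)$, and let $\bar U$ be a reference flow with
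\begin{equation}\label{K}
\bar\rho\geq1/K,\qquad\cE_0(\bar U,0)\leq K.
\end{equation}
If $T+\cD_0(\bar U)+\cE_\ee(U,\bar U)\leq\eta^2$, then
\begin{equation}\label{stab}
\cE^s_\ee(U,\bar U)\leq C\big([U(0)-\bar U(0)]_s+\|R_\ee\|_{1,s-1}\big).
\end{equation}
\end{thm}

The density is not assumed to be close to a constant. We need two preliminary lemmas.

\begin{lem}\label{LN}
Let $U,\bar U\in E_\ee(T)$. Suppose that $T$, $1/\rho$, $1/\bar\rho$, $\cE_\ee(U,0)$ and $\cE_\ee(\bar U,0)$ are bounded by $K$. Then, with $\cF^s=\cF^s_\ee(U,\bar U)$ and $C=C(K,h)$,
\begin{gather}
\cN_\ee(U)-\cN_\ee(\bar U)=-\div S(\bar\rho,\nabla z)+\kappa\nabla L_\ee a+\kappa\cB(\bar q,a)+\Gamma,\label{dec}\\
\|\Gamma\|_{1,s-1}\leq C\big(T+|a|_\infty+\cD_\ee(U)+\cD_\ee(\bar U)\big)\cF^s.\label{Gam}
\end{gather}
Moreover,
\begin{equation}\label{lip}
\|\cN_\ee(U)-\cN_\ee(\bar U)\|_{1,s-1}\leq C\cF^s,\qquad\|\cN_\ee(U)\|_{L^1_TB^{d/p-1}}\leq C(T+\cD_\ee(U)).
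\end{equation}
\end{lem}

\pf We have
$$
\Gamma=\tfrac\kappa2\cB(a,a)+\div\big(n\otimes u+\bar m\otimes z-S(\rho,\nabla u)+S(\bar\rho,\nabla u)\big)+\nabla\big(P(\rho)-P(\bar\rho)\big).
$$
By \eqref{prod} and \eqref{B1}, its norm is at most a constant times
$$
|a|_\infty\|L_\ee a\|_{1,s}+|u|_2\|n\|_{2,s}+|\bar m|_2\|z\|_{2,s}+(|\nabla u|_1+T)\|a\|_{\infty,s}.
$$
This is \eqref{Gam}. The bounds \eqref{lip} follow in the same way, using also \eqref{B2}.\epf

For a constant $\rho_*>0$, let $\cA_*w=\rho_*^{-1}\div S(\rho_*,\nabla w)$. Set $\omega_j(y)=2^{jd}(1+2^j|y|)^{-d-1}$.

\begin{lem}\label{LG}
Let $1/K\leq\rho_*\leq K$. If the data are spectrally supported where $\ddj$ is, the solution of
$$
\p_ta+\div w=0,\qquad\p_tw-\cA_*w+\kappa\rho_*\nabla L_\ee a=0
$$
is given by $2^ja(t)=G^1_j(t)*(2^ja_0,w_0)$ and $w(t)=G^2_j(t)*(2^ja_0,w_0)$, where for $k\leq2$
\begin{gather*}
(1+2^j|y|)\,|\nabla^kG^i_j(t,y)|\leq C2^{jk}g^i_j(t)\,\omega_j(y),\\
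g^1_j(t)=e^{-c\Lambda_jt},\qquad g_j^2(t)=e^{-c2^{2j}t}+2^{-2j}\Lambda_je^{-c\Lambda_jt}.
\end{gather*}
The localized kernel of $e^{t\cA_*}$ obeys the same bound with $e^{-c2^{2j}t}$ in place of $g^i_j$. The constants depend on $\rho_*$ only through $K$.
\end{lem}

\pf Since $\ee\geq0$ is arbitrary, scaling reduces the proof to $j=0$. We drop this index, so $\Lambda\leq1$. Take $\xi$ in a fixed annulus, and consider the Fourier transformed system with unit data independent of $\xi$. The part of $\hat w$ orthogonal to $\xi$ is $O(e^{-ct})$. With $b=i\xi\cdot\hat w$, the rest of the system reads
$$
\hat a'=-b,\qquad b'=-A_1b+A_2\hat a,\qquad\text{where }A_1\sim1,\quad A_2\sim\Lambda.
$$
A direct computation gives
$$
\frac12\frac d{dt}\big(|A_1\hat a-b|^2+|b|^2+2A_2|\hat a|^2\big)=-A_1A_2|\hat a|^2-A_1|b|^2.
$$
Hence $|\hat a|+|\hat w|\leq Cg^1$. Duhamel's formula for the second equation alone then gives $|\hat w|\leq Cg^2$, after decreasing $c$.

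A $\xi$-derivative of $(\hat a,\hat w)$ solves the same system with zero data. By \eqref{symb}, its source is bounded by the lower order derivatives of $\hat w$ and $\Lambda$ times those of $\hat a$. By induction, this source is $O(g^2)$. The time convolutions satisfy $g^i*g^2(t)\leq Cg^i(t/2)$. So every derivative obeys the same bounds as $(\hat a,\hat w)$, with a smaller $c$. It remains to multiply by a cut-off and to integrate by parts $d+2$ times in $\xi$. The case of $e^{t\cA_*}$ is the same, with exponential decay at each step.\epf

\subsection{Proof of Theorem \ref{T4}}\label{main}

For $\eta$ small, both densities lie in a fixed compact subset of $]0,\infty[$, and $\cE_\ee(U,0)\leq C$. By interpolation, $|\nabla\bar q|_2^2\leq C|\bar q|_\infty|\Delta\bar q|_1$. Together with \eqref{lip}, this gives
\begin{equation}\label{small}
T+|a|_\infty+\cD_\ee(U)+\cD_0(\bar U)+|\nabla\bar q|_2+\|\p_tm\|_{L^1_TB^{d/p-1}}\leq C\eta.
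\end{equation}
We write $\cE^s,\cF^s$ for the distances between $U$ and $\bar U$. We may assume that the right-hand side of \eqref{stab} is finite.

\medskip\noindent\textbf{Step 1: $\cE^s$ is finite.} This is known for $h=0$, so only the frequencies $j\leq0$ matter. Suppose that $\cE^\sigma<\infty$ and let $\max(s,\sigma-1)\leq\sigma'<\sigma$. By interpolation, the initial difference and the residual have finite norms at level $\sigma'$. From $\|n\|_{\infty,\sigma-1}<\infty$ and $\p_ta=-\div n$, we see that $\|n\|_{2,\sigma'}$ and $\|a\|_{\infty,\sigma'}$ are finite. So is $\|z\|_{2,\sigma'}$, because
\begin{equation}\label{alg}
n=\bar\rho z+au.
\end{equation}
The low frequencies of $\nabla z$ and $L_\ee a$ are controlled by those of $z$ and $a$. Thus $\cF^{\sigma'}<\infty$. The equation for $n$ and \eqref{lip} now give $\cE^{\sigma'}<\infty$. We reach $s$ in finitely many steps.

\medskip\noindent\textbf{Step 2: localization.} Applying $\ddj$ to the equations and to \eqref{alg}, we obtain
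\begin{equation}\label{loc}
\begin{cases}
\p_ta_j+\div n_j=0,\\
\p_tn_j-\div S(\bar\rho,\nabla z_j)+\kappa\bar\rho\nabla L_\ee a_j=f^j+\div H^j,\\
n_j=\bar\rho z_j+ua_j+e^j,
\end{cases}
\end{equation}
where
\begin{align*}
f^j&=-\ddj(R_\ee+\Gamma)-\kappa\big(\ddj\cB(\bar q,a)-\bar q\nabla L_\ee a_j\big),\\
H^j&=\ddj S(\bar\rho,\nabla z)-S(\bar\rho,\nabla z_j),\\
e^j&=\big(\ddj(\bar qz)-\bar qz_j\big)+\big(\ddj(ua)-ua_j\big).
\end{align*}
Since $\Lambda_j\leq2^j\Lambda_j^{1/2}$, interpolation in time gives
\begin{equation}\label{La}
\|L_\ee a\|_{2,s-1}\leq C\|a\|_{\infty,s}^{1/2}\|L_\ee a\|_{1,s}^{1/2}\leq C\cF^s.
\end{equation}
We use \eqref{Gam} and \eqref{B3} for $f^j$, and Lemma \ref{Lcom} for $H^j$ and $e^j$. In view of \eqref{small},
\begin{equation}\label{err}
\Big\|2^{j(s-1)}\big(\|f^j\|_{L^1_TL^p}+2^j\|H^j\|_{L^1_TL^p}+2^{2j}\|e^j\|_{L^1_TL^p}\big)\Big\|_{\ell^r}\leq C\|R_\ee\|_{1,s-1}+C\eta\cF^s.
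\end{equation}

\medskip\noindent\textbf{Step 3: the moving frame.} Fix $j$. Let $\vartheta\geq0$ be smooth, supported in the unit ball and of integral $1$. Let $\vartheta_j=2^{jd}\vartheta(2^j\cdot)$ and
$$
v=\frac{\vartheta_j*m}{\vartheta_j*\rho}.
$$
Then $v(t,x)$ is an average of $u(t)$ over the ball $B(x,2^{-j})$, and
$$
(\vartheta_j*\rho)(x)\,\nabla v(x)=\int\nabla\vartheta_j(x-y)\otimes\rho(y)\big(u(y)-v(x)\big)\,dy.
$$
Therefore, at each time,
\begin{equation}\label{v1}
\|v\|_{L^\infty}\leq\|u\|_{L^\infty},\qquad2^j\|u-v\|_{L^\infty}+\|\nabla v\|_{L^\infty}\leq C\|\nabla u\|_{L^\infty}.
\end{equation}
Any $f\in B^{d/p-1}$ is the divergence of a field in $B^{d/p}\subset L^\infty$. Hence $\|\vartheta_j*f\|_{L^\infty}\leq C2^j\|f\|_{B^{d/p-1}}$. We also have
$$
(\vartheta_j*\rho)\,\p_tv=\vartheta_j*\p_tm+v\div(\vartheta_j*m).
$$
Using \eqref{small} and \eqref{v1}, we deduce
\begin{equation}\label{v2}
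\|v\|_{L^\infty_TL^\infty}\leq C2^j,\qquad\|\p_tv+v\cdot\nabla v\|_{L^1_TL^\infty}\leq C\eta2^j.
\end{equation}
Let $X(t,x)$ be the flow of $v$, and $V=\p_tX=v(t,X)$. The Jacobian of $X(t,\cdot)$ is bounded above and below, and $\|\p_tV\|_{L^1_TL^\infty}\leq C\eta2^j$.

\medskip\noindent\textbf{Step 4: freezing the coefficients.} Fix also $x\in\R^d$, and set
$$
\wt f(t,y)=f(t,X(t,x)+y),\qquad\rho_*=\bar\rho(0,x),\qquad\varrho=\wt{\bar\rho},\qquad w=\wt n_j-V(t,x)\wt a_j.
$$
At each time this change of variable is a translation in $y$. It preserves spectral supports and commutes with $L_\ee$. System \eqref{loc} becomes
\begin{equation}\label{frozen}
\p_t\wt a_j+\div w=0,\qquad\p_tw-\cA_*w+\kappa\rho_*\nabla L_\ee\wt a_j=I_0+\div I_1-\cA_*I_2,
\end{equation}
with derivatives taken in $y$, and with
\begin{align*}
I_0&=\wt f^j+\kappa(\rho_*-\varrho)\nabla L_\ee\wt a_j+V\cdot\nabla\wt n_j+V\div w-\p_tV\,\wt a_j,\\
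I_1&=\wt H^j+S(\varrho,\nabla\wt z_j)-S(\rho_*,\nabla\wt z_j),\\
I_2&=w-\rho_*\wt z_j=\wt e^j+(\varrho-\rho_*)\wt z_j+(\wt u-V)\wt a_j.
\end{align*}
The derivative of $\bar\rho$ along the trajectory is $(v-\bar u)\cdot\nabla\bar\rho-\bar\rho\div\bar u$. By \eqref{small}, it is $O(\eta)$ in $L^1_TL^\infty$. Consequently
\begin{equation}\label{osc}
\begin{aligned}
|\varrho-\rho_*|&\leq C\big(\eta+2^{-j}\|\nabla\bar\rho\|_{L^\infty}\big)(1+2^j|y|),\\
|\wt u-V|&\leq C2^{-j}\|\nabla u\|_{L^\infty}(1+2^j|y|).
\end{aligned}
\end{equation}

The right-hand side of \eqref{frozen} is spectrally localized, because the left-hand side is. We write Duhamel's formula with the kernels of Lemma \ref{LG}, move the derivatives of $I_1$ and $I_2$ onto the kernels, and evaluate at $y=0$. The kernels absorb the factor $1+2^j|y|$ of \eqref{osc}. Each term is then bounded by $g^i_j(t-\tau)$, times a coefficient independent of $x$, times an expression
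$$
\int\omega_j(y)\,|f(\tau,X(\tau,x)+y)|\,dy.
$$
By Minkowski's inequality and the bound on the Jacobian, the $L^p(dx)$ norm of this expression is at most $C\|f(\tau)\|_{L^p}$.

Let $W=n_j-va_j$, so that $w(t,0)=W(t,X(t,x))$. Let $\iota_j=2^j\|a_j(0)\|_{L^p}+\|n_j(0)\|_{L^p}$. Taking $L^p(dx)$ norms, and using \eqref{v2} for the initial term, we find
$$
2^j\|a_j(t)\|_{L^p}\leq C\big(g^1_j\iota_j+g^1_j*\varphi_j\big)(t),\qquad\|W(t)\|_{L^p}\leq C\big(g^2_j\iota_j+g^2_j*\varphi_j\big)(t),
$$
where
\begin{align*}
\varphi_j={}&\|f^j\|_{L^p}+2^j\|H^j\|_{L^p}+2^{2j}\|e^j\|_{L^p}+2^j\|u\|_{L^\infty}\|n_j\|_{L^p}\\
&+\big(\eta+2^{-j}\|\nabla\bar\rho\|_{L^\infty}\big)\big(2^{2j}\|z_j\|_{L^p}+2^j\Lambda_j\|a_j\|_{L^p}\big)\\
&+\big(2^j\|\nabla u\|_{L^\infty}+2^j\|u\|^2_{L^\infty}+\|\p_tV\|_{L^\infty}\big)\|a_j\|_{L^p}.
\end{align*}
The functions $g^i_j$ are bounded, $\|g^1_j\|_{L^1}\leq C/\Lambda_j$ and $\|g^2_j\|_{L^1}\leq C2^{-2j}$. With $\Theta_j=\iota_j+\|\varphi_j\|_{L^1_T}$, this yields
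\begin{equation}\label{block}
2^j\|a_j\|_{L^\infty_TL^p}+2^j\Lambda_j\|a_j\|_{L^1_TL^p}+\|W\|_{L^\infty_TL^p}+2^{2j}\|W\|_{L^1_TL^p}\leq C\Theta_j.
\end{equation}

\medskip\noindent\textbf{Step 5: summation.} We have $n_j=W+va_j$ and $\bar\rho z_j=W-e^j-(u-v)a_j$. Hence \eqref{v1}, \eqref{v2} and \eqref{block} give
$$
\|n_j\|_{L^\infty_TL^p}+2^j\|n_j\|_{L^2_TL^p}+2^{2j}\|z_j\|_{L^1_TL^p}\leq C\Theta_j.
$$
Also, $\|z\|_{2,s}\leq C(\|n\|_{2,s}+\|a\|_{\infty,s})$ by \eqref{alg}. Thus $\cE^s\leq C\|2^{j(s-1)}\Theta_j\|_{\ell^r}$.

We now integrate $\varphi_j$ in time. For the terms containing $\|u\|_{L^\infty}\|n_j\|_{L^p}$ or $\|\nabla\bar\rho\|_{L^\infty}$ we use the Cauchy-Schwarz inequality. From \eqref{small}, \eqref{La}, \eqref{err} and \eqref{v2} we get
$$
\cE^s\leq C\big([U(0)-\bar U(0)]_s+\|R_\ee\|_{1,s-1}\big)+C\eta\cE^s.
$$
By Step 1, the last term can be absorbed when $\eta$ is small.\epf

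\subsection{The non-local system for fixed $\ee$}\label{fixed}

In this section the constants and the existence time may depend on $\ee$.

\begin{prop}\label{Ploc}
Let $\ee>0$ and let $U_0$ be as in Theorem \ref{T1}. Then $(S_\ee)$ has a solution in $E_\ee(T)$ for some $T>0$. Two solutions in $E_\ee(T)$ with the same datum coincide.
\end{prop}

Let $Z=B^{d/p-1}+B^{d/p}$, and let $\cX$ be the space of vector fields with finite norm
$$
\|v\|_\cX=\|v\|_{L^2_TB^{d/p}}+\|\nabla v\|_{L^1_TB^{d/p}}.
$$

\begin{lem}\label{Llag}
There exist $T_1,C>0$, depending on $\rho_0=1+q_0$, such that for $T\leq T_1$, $\pi_0\in Z$ and $g\in L^1_TZ$, the problem
$$
\p_t(\rho_0v)-\div S(\rho_0,\nabla v)=g,\qquad(\rho_0v)|_{t=0}=\pi_0
$$
has a unique solution $v\in\cX$. It satisfies $\|v\|_\cX\leq CI$, where $I=\|\pi_0\|_Z+\|g\|_{L^1_TZ}$.
\end{lem}

\pf We first prove the estimate for any solution in $\cX$, which also gives uniqueness. Put $\pi=\rho_0v$. Then $\|\p_t\pi\|_{L^1_TZ}\leq I+C\|v\|_\cX$. Write $\rho_0=\varrho+b$ with $\varrho=1+\dot S_Mq_0$. Given $\eta>0$, we choose $M$ and then $T$ so that
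$$
\|b\|_{B^{d/p}}+T^{1/2}\big(1+\|\nabla\varrho\|_{B^{d/p}}\big)\leq\eta.
$$
The constants below do not depend on $M$. Lemma \ref{Lcom} and \eqref{prod}, applied at each time, give
\begin{gather*}
\pi_j=\varrho v_j+vb_j+e^j,\qquad\ddj S(\rho_0,\nabla v)=S(\varrho,\nabla v_j)+H^j,\\
\sum_j2^{jd/p}\big(2^j\|e^j\|_{L^1_TL^p}+\|H^j\|_{L^1_TL^p}\big)\leq C\eta\|v\|_\cX.
\end{gather*}
For $j\geq0$, let $V=(\vartheta_j*\pi)/(\vartheta_j*\rho_0)$. As in Step 3 above,
\begin{gather*}
\|V\|_{L^\infty}\leq\|v\|_{L^\infty},\qquad\|v-V\|_{L^\infty}\leq C2^{-j}\|\nabla v\|_{L^\infty},\\
\|V(0)\|_{L^\infty}+\|\p_tV\|_{L^1_TL^\infty}\leq C2^j(I+\|v\|_\cX).
\end{gather*}
Fix $x$, and put $\wt f(t,y)=f(t,x+y)$, $\rho_*=\varrho(x)$ and $w=\wt\pi_j-V(t,x)\wt b_j$. Then
\begin{align*}
\p_tw-\cA_*w={}&\wt g_j-\p_tV(t,x)\,\wt b_j+\div\big(\wt H^j+S(\wt\varrho,\nabla\wt v_j)-S(\rho_*,\nabla\wt v_j)\big)\\
&-\cA_*\big(\wt e^j+(\wt\varrho-\rho_*)\wt v_j+(\wt v-V(t,x))\wt b_j\big).
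\end{align*}
We use Duhamel's formula at $y=0$ as in Step 4, now with the kernel of $e^{t\cA_*}$. For $W^j=\pi_j-Vb_j$ it gives
\begin{align*}
\|W^j\|_{L^\infty_TL^p}+2^{2j}\|W^j\|_{L^1_TL^p}\leq C\Big(&\|\ddj\pi_0\|_{L^p}+\|g_j\|_{L^1_TL^p}+2^j(I+\|v\|_\cX)\|b_j\|_{L^p}\\
&+2^j\|H^j\|_{L^1_TL^p}+2^{2j}\|e^j\|_{L^1_TL^p}+2^j\|\nabla\varrho\|_{L^\infty}\|v_j\|_{L^1_TL^p}\Big).
\end{align*}
After multiplication by $2^{j(d/p-1)}$ and summation over $j\geq0$, the right-hand side is at most $C(I+\eta\|v\|_\cX)$. Since $\pi_j=W^j+Vb_j$ and $\varrho v_j=W^j-e^j-(v-V)b_j$, the same quantity bounds the high frequencies of $\pi$ in $L^2_TB^{d/p}$ and of $\nabla v$ in $L^1_TB^{d/p}$.

The low frequencies contribute at most $CT^{1/2}\|\pi\|_{L^\infty_TZ}$ and $CT^{1/2}\|v\|_{L^2_TB^{d/p}}$ respectively. As $v=\pi/\rho_0$, we obtain $\|v\|_\cX\leq C(I+\eta\|v\|_\cX)$, and the estimate follows.

We turn to existence. The estimate is uniform for the densities $\rho^k_\theta=1+\theta\dot S_kq_0$, with $\theta\in[0,1]$ and $k$ large. For fixed $k$, multiplication by $\rho^k_\theta$ is an isomorphism of $\cX$ which depends continuously on $\theta$. We may therefore apply the continuity method to the unknown $\pi$, in the fixed space $\{\pi\in\cX:\p_t\pi\in L^1_TZ\}$. At $\theta=0$ the problem is the Lam\'e heat equation, which is solvable. This gives solutions $v^k$ for $\theta=1$, bounded in $\cX$.

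By the equation, $\|\dot S_{-N}\pi^k\|_{L^\infty}\to0$ as $N\to\infty$, uniformly in $k$ and $t$. So a subsequence of $\pi^k$ has a weak limit $\pi\in L^2_TB^{d/p}$. Since $\rho_1^k\to\rho_0$ uniformly, $v^k$ tends weakly to $v=\pi/\rho_0$, and $v\in\cX$ by Fatou's lemma. By interpolation, $\nabla v^k$ is bounded in some $L^\gamma_TL^{p_1}$ with $1<\gamma,p_1<\infty$. We can thus pass to the limit in the weak formulation, including the initial condition.\epf

\noindent\textbf{Proof of Proposition \ref{Ploc}:} The momentum equation can be written
$$
\p_tm+\div(m\otimes u-\Sigma)=\rho G,\qquad G=\kappa\ee^{-2}\nabla\phi_\ee*q,
$$
where
$$
\Sigma=S(\rho,\nabla u)-\Big(P(\rho)-P(1)+\frac{\kappa}{2\ee^2}(\rho^2-1)\Big)I_d.
$$
Let $X={\rm id}+Y$ be the flow of $u$ and let $v=u\circ X$, so that $Y=\int_0^tv$. The mass equation means that $\rho\circ X=\rho_0/\det DX$, and the momentum equation becomes
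\begin{equation}\label{lag}
\p_t(\rho_0v)=\div\big((\Sigma\circ X)\,{\rm cof}\,DX\big)+\rho_0\,G\circ X,\qquad(\rho_0v)|_{t=0}=m_0.
\end{equation}
To justify this, recall that $m_0$ is the divergence of a bounded continuous field. Both weak formulations therefore extend to compactly supported test functions with continuous gradient and with time derivative in $L^2_TL^\infty$. Composition with $X^{\pm1}$ preserves this class, and $X(0)={\rm id}$.

We have
$$
(\Sigma\circ X)\,{\rm cof}\,DX=S(\rho_0,\nabla v)+\Phi_1(q_0,DY)\nabla v+\Phi_2(q_0,DY),
$$
where $\Phi_1,\Phi_2$ are smooth, $\Phi_1(\cdot,0)=0$ and $\Phi_2(0,0)=0$. By \eqref{H}, the operators $\nabla\phi_\ee*$ and $\nabla^2\phi_\ee*$ are bounded on $B^{d/p}$. So Lemma \ref{Lchg} shows that $G\circ X$ is bounded in $B^{d/p}$ when $DY$ is small.

Along a segment $Y_\theta=Y_0+\theta\zeta$ we have $\p_\theta\rho_\theta=-\div(\rho_\theta\,\zeta\circ X_\theta^{-1})$. Hence
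$$
\p_\theta(G_\theta\circ X_\theta)=(DG_\theta\circ X_\theta)\zeta-\kappa\ee^{-2}\big(\nabla\phi_\ee*\div(\rho_\theta\,\zeta\circ X_\theta^{-1})\big)\circ X_\theta.
$$
The $B^{d/p}$ norm of this is at most $C\|\zeta\|_{B^{d/p}}$. Thus $G\circ X$ is a Lipschitz function of $Y$.

For $T\leq1$, both $Y$ and $DY$ are bounded by $\|v\|_\cX$ in $L^\infty_TB^{d/p}$. On a small ball $\|v\|_\cX\leq\beta$, the source
$$
g(v)=\div(\Phi_1\nabla v+\Phi_2)+\rho_0\,G\circ X
$$
therefore has norm at most $C(\beta^2+T)$ in $L^1_TZ$, and Lipschitz constant at most $C(\beta+T)$. The solution given by Lemma \ref{Llag} for $\pi_0=m_0$ and $g=0$ tends to $0$ in $\cX$ as $T\to0$. Choosing $\beta$ and then $T$ small, we obtain a unique solution of \eqref{lag} in the ball, by contraction.

We return to Eulerian variables with Lemma \ref{Lchg}. This gives $u\in\cX$ and $q\in\mathcal C([0,T];B^{d/p})$, hence $|L_\ee q|_1<\infty$. The transport estimate gives $|q|_\infty<\infty$. Since $\p_tm=-\cN_\ee(U)\in L^1_TB^{d/p-1}$, the momentum is continuous in $B^{d/p-1}$ and belongs to $\wt L^\infty_TB^{d/p-1}$. By Lemma \ref{Lcom}, $m_j=uq_j+W^j$ with $\sum_j2^{j(d/p+1)}\|W^j\|_{L^1_TL^p}<\infty$. It follows that
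$$
\|m_j\|_{L^2_TL^p}\leq\|m_j\|_{L^\infty_TL^p}^{1/2}\|W^j\|_{L^1_TL^p}^{1/2}+\|u\|_{L^2_TL^\infty}\|q_j\|_{L^\infty_TL^p}.
$$
So $|m|_2$ and $|u|_2$ are finite, and $U\in E_\ee(T)$.

Conversely, let $U\in E_\ee(T)$ be a solution, and reduce $T$ so that $\|u\|_\cX$ is small. By Lemma \ref{Lchg}, the Picard iterates $Y^{k+1}=\int_0^tu\circ({\rm id}+Y^k)$ and their gradients are bounded by $C\|u\|_\cX$ in $L^\infty_TB^{d/p}$. They converge uniformly, so the flow obeys the same bounds. Thus $u\circ X$ lies in the ball and is the solution found above. This proves uniqueness for short times, and then on $[0,T]$ by connectedness.\epf

\begin{rem}
This proof does not use $\kappa>0$. It also gives local existence and uniqueness for the barotropic Navier-Stokes system with $(q_0,m_0)\in B^{d/p}\times B^{d/p-1}$, for all $p<\infty$.
\end{rem}

\subsection{Existence}

\begin{lem}\label{Lcont}
Fix $K$ and $h$, and let $\eta$ be suitable in Theorem \ref{T4} for both $0$ and $h$. There is $\beta>0$ with the following property. Suppose that local existence and uniqueness hold for $(S_\ee)$. Let $\bar U$ be a reference flow satisfying \eqref{K}, and assume that
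$$
T+\cD_0(\bar U)\leq\eta^2/2,\qquad[U_0-\bar U(0)]+\|R_\ee\|_{L^1_TB^{d/p-1}}\leq\beta.
$$
Then the solution with datum $U_0$ lives beyond $T$, and \eqref{stab} holds for both $0$ and $h$.
\end{lem}

\pf The distance $\cE_\ee(U,\bar U)$ on $[0,t]$ is continuous in $t$, and it is at most $\beta$ at $t=0$. As long as it is at most $\eta^2/2$, Theorem \ref{T4} bounds it by $C\beta\leq\eta^2/4$. So this bound persists for $t<\min(T,T^*_\ee)$.

Suppose that $T^*_\ee\leq T$. Each dyadic block has its time derivative in $L^1(0,T_\ee^*;L^p)$. By the $\wt L^\infty$ bounds, $U(t)$ then converges in the critical space as $t\to T_\ee^*$, and the limit has no vacuum. The solution can be continued, which is a contradiction.\epf

Given $U_0$, consider the reference flow
$$
\bar m=\dot S_Mm_0,\qquad\bar q=\dot S_Mq_0-t\div\bar m.
$$
There is $K$, depending only on $U_0$, such that \eqref{K} holds when $M$ is large and $T$ is small in terms of $M$. Take $\eta,\beta$ from Lemma \ref{Lcont} with $h=0$, and fix $M$ so that $[U_0-\bar U(0)]\leq\beta/3$. As $T\to0$ we have $\cD_0(\bar U)\to0$. By \eqref{lip}, $\|R_\ee\|_{L^1_TB^{d/p-1}}\to0$ uniformly in $\ee$.

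For small $T$, Proposition \ref{Ploc} and Lemma \ref{Lcont} therefore prove Theorem \ref{T1} for all $\ee>0$ and all data within distance $\beta/3$ of $U_0$. A solution for $\ee=0$ is provided by the next lemma.

\begin{lem}\label{Lcomp}
Let $\ee_k\to\ee\in[0,\infty[$, and let $U^k\in E_{\ee_k}(T)$ solve $(S_{\ee_k})$. Assume that $\cE_{\ee_k}(U^k,0)$ and $1/\rho^k$ are bounded, and that $\sup_k\|\dot S_{-N}q^k(0)\|_{L^\infty}\to0$ as $N\to\infty$. Then a subsequence converges in $\mathcal S'$, at every time, to a solution $U\in E_\ee(T)$ of $(S_\ee)$.
\end{lem}

\pf Fix $0<h<\min(1/2,d/p)$ and put $1/\gamma=1-h/2$. Then $B^s\subset L^{d/h}$. By interpolation and \eqref{prod}, the sequences $\nabla u^k$, $L_{\ee_k}q^k$ and $m^k\otimes u^k$ are bounded in $\wt L^\gamma_TB^s$. By the equations and \eqref{B1}, each $\p_t\ddj U^k$ is then bounded in $L^\gamma_TL^p$. Ascoli's theorem gives a subsequence along which all the blocks converge locally uniformly.

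The low frequencies of $U^k$ are uniformly small in $L^\infty$. For $q^k$ this follows from the assumption and the mass equation. The frequencies above $2^N$ are $O(2^{-Nh})$, in $L^\infty_TL^{d/h}$ for $q^k$ and in $L^2_TL^{d/h}$ for $m^k$. After a further extraction, $q^k\to q$ boundedly and almost everywhere, $m^k\to m$ in $L^2_{loc}$, and $\nabla u^k\to\nabla u$ weakly in $L^\gamma_TL^{d/h}$. The limit inherits the bounds by Fatou's lemma. These convergences handle all terms except the quadratic capillary one.

By \eqref{B2}, replacing $q^k$ by $\dot S_Nq^k$ in that term makes an error $O(2^{-Nh})$ in $L^1_TB^{s-1}$, uniformly in $k$. The same holds for $q$. For fixed $N$ the truncated term converges, because the kernels of $\nabla L_{\ee_k}\dot S_N$ converge in $L^1$. Hence $U$ solves $(S_\ee)$. Its time continuity follows from the equations and the $\wt L^\infty$ bounds.\epf

\subsection{Uniqueness}

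Only $\ee=0$ remains. Let $U,\bar U\in E_0(T)$ be two solutions with the same datum. Then $\bar U$ is a reference flow with zero residual. Both $\cD_0(\bar U)$ and $\cE_0(U,\bar U)$ tend to $0$ with the length of the interval. So Theorem \ref{T4} gives $U=\bar U$ for short times, and then on $[0,T]$. Lemma \ref{Lcont} now applies to $\ee=0$ as well, and Theorem \ref{T1} is proved.\epf

Taking $\bar U=0$ in Lemma \ref{Lcont}, we also see that small data satisfy, on a fixed time interval,
\begin{equation}\label{smalldata}
\cE_\ee(U^\ee,0)\leq C[U_0]\qquad\text{for all }\ee\geq0.
\end{equation}

\section{Proof of the convergence}

We take $\bar U=U^0$ as reference flow on $[0,T]$. Its residual is $R_\ee=\kappa\rho^0\nabla(L_\ee-L_0)q^0$. The sequence $c_j=2^{j(d/p+2)}\|\ddj q^0\|_{L^1_TL^p}$ is summable. By \eqref{symb} and \eqref{B1}, for $0\leq h\leq h_0$,
\begin{equation}\label{res}
\|R_\ee\|_{1,s-1}\leq C(1+|q^0|_\infty)\,\ee^h\sum_jc_j\min\big((\ee2^j)^{-h},(\ee2^j)^{2-h}\big).
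\end{equation}
The minimum is at most $1$. If $h<2$, it tends to $0$ with $\ee$ for each $j$. So the right-hand side is $O(\ee^h)$, and it is $o(\ee^h)$ if $h<2$. In particular, $R_\ee\to0$ in $L^1_TB^{d/p-1}$.

Choose $K$ such that $U^0$ satisfies \eqref{K} on $[0,T]$. Split $[0,T]$ into finitely many intervals, on each of which the length plus $\cD_0(U^0)$ is at most $\eta^2/2$. We apply Lemma \ref{Lcont} on these intervals one after the other. At each step, the critical distance at the left endpoint tends to $0$ by the previous step, so the lemma applies for small $\ee$. Hence $T^*_\ee>T$. Adding the estimates \eqref{stab}, we get
$$
\cE^s_\ee(U^\ee,U^0)\leq C\|R_\ee\|_{1,s-1}.
$$
Together with \eqref{res}, this proves Theorem \ref{T2}.\epf

\section{Optimality of the rate}

We now prove Theorem \ref{T3}. Let $\psi=\nabla\psi_0$, where $\hat\psi_0\geq0$ is smooth, even, non-zero and supported in $\{1\leq|\xi|\leq2\}$. If $h_*>2$, we also require $Q$ to have a constant non-zero sign on this support.

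We use data $(q_0,0)$ of critical norm $O(\beta)$, with $\beta$ small, and we work on a short interval $[0,t]$. By \eqref{smalldata}, the smallness assumptions of Theorem \ref{T4} hold in each application below. We write $M=L_\ee-L_0$ and $n=m^\ee-m^0$.

\subsection{The case $h_*>2$}

Take $q_0=\beta\psi_0$ and $h=2$. Theorem \ref{T4}, applied to $U^0$ and the constant reference flow $(q_0,0)$, gives
$$
|q^0-q_0|_\infty+|\Delta q^0|_1\leq C\beta t.
$$
Applied to $U^\ee$ and $U^0$, together with \eqref{res}, it then gives $\cE^s_\ee(U^\ee,U^0)\leq C\ee^2\beta t$.

By Lemma \ref{LN} and \eqref{B2}, the difference $\cN_\ee(U^\ee)-\cN_\ee(U^0)$ equals $-\div S(1,\nabla z)+\kappa\nabla L_\ee a$ up to an error $O((\beta+t)\ee^2\beta t)$ in $L^1_tB^{s-1}$. Tested against $\psi$ and integrated in time, these two linear terms are at most
$$
C\big(t^{1/2}\|z\|_{2,s}+t\|a\|_{\infty,s}\big)\leq Ct^{1/2}\ee^2\beta t.
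$$
Next, by \eqref{symb} and \eqref{B1},
$$
\int_0^t\langle R_\ee,\psi\rangle=\kappa t\langle\nabla Mq_0,\psi\rangle+O\big((\beta+t)\ee^2\beta t\big).
$$
Finally,
$$
\langle\nabla Mq_0,\psi\rangle=-(2\pi)^{-d}\beta\ee^2\Big(\int|\xi|^2Q(\xi)\hat\psi_0(\xi)^2\,d\xi+O(\ee^2)\Big),
$$
and the integral is not zero. Since $\p_tn=-R_\ee-\cN_\ee(U^\ee)+\cN_\ee(U^0)$, we obtain for small $\ee$
$$
|\langle n(t),\psi\rangle|\geq\ee^2\beta t\,(c-C\beta-Ct^{1/2}).
$$
It suffices to fix $\beta$ and $t$ small.

\subsection{The case $h_*\leq2$}

Here the error comes from the self-interaction of the frequency $N=1/\ee$. The symbol of $\nabla M$ is $iN^3\Omega(\xi/N)$, where $\Omega(\xi)=(\ell_1(\xi)-|\xi|^2)\xi$. Since $\ell_1$ and $|\xi||\nabla\ell_1|$ are bounded, there is $\Xi>0$ such that
\begin{equation}\label{Om}
\zeta\cdot D\Omega(\xi)\zeta\leq-|\zeta|^2\qquad\text{for }|\xi|\geq\Xi/2,\quad\zeta\in\R^d.
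\end{equation}
We take a non-zero Schwartz function $g$ with $\hat g\geq0$ even, and define $q_0$ as follows.
\begin{itemize}
\item If $p<2$, then $q_0=\beta g(Nx)$, with $\hat g$ supported in $\{\Xi\leq|\xi|\leq3\Xi\}$.
\item If $p\geq2$, then $q_0=\beta N^{-d/p}g(x)\cos(2\Xi Nx_1)$, with $\hat g$ supported in $\{|\xi|\leq2\}$ and positive in its interior.
\end{itemize}
In both cases, for large $N$, the function $\hat q_0\geq0$ is even and supported in $\{\Xi N\leq|\xi|\leq3\Xi N\}$. Moreover
$$
\|q_0\|_{L^p}\leq C\beta N^{-d/p},\qquad\int q_0^2\psi_0\geq c\beta^2N^{-h_*}.
$$
We have $\langle\nabla Mq_0,\psi\rangle=0$, because the spectra are disjoint. As $\Omega$ is odd, symmetrization gives
$$
\langle\rho_0\nabla Mq_0,\psi\rangle=\frac{N^3}{2(2\pi)^{2d}}\iint\zeta\cdot\Big(\Omega\big(\tfrac\xi N\big)-\Omega\big(\tfrac{\xi-\zeta}N\big)\Big)\hat q_0(\xi)\hat q_0(\zeta-\xi)\hat\psi_0(\zeta)\,d\xi\,d\zeta.
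$$
By \eqref{Om} and the mean value theorem,
\begin{equation}\label{lower}
\langle\rho_0\nabla Mq_0,\psi\rangle\leq-\frac{N^2}2\int q_0^2\psi_0\leq-c\beta^2N^{2-h_*}.
\end{equation}

We now expand both solutions on $[0,t]$, where $t=\tau N^{-2}$ and $\tau\leq1$. For $\ee'\in\{0,\ee\}$, let $A=\cN_{\ee'}(q_0,0)$. Let $h$ be $0$ or $h_*$. We claim that
$$
\|A\|_{\dot B^\sigma_{p,r}}\leq C\beta N^{\sigma+3-d/p}\qquad\text{for all }\sigma\geq s-1.
$$
This follows from \eqref{prod} and \eqref{B1} if $\sigma=s-1$, from the tame estimates if $\sigma\geq d/p$, and from interpolation in between. Consider the reference flow
$$
\bar m(t')=-t'A,\qquad\bar q(t')=q_0+\tfrac12t'^2\div A,\qquad0\leq t'\leq t.
$$
It satisfies $\cE_0(\bar U,0)\leq C\beta$. Using \eqref{prod} and $\nabla\bar u=\nabla\bar m/\bar\rho+\bar m\otimes\nabla(1/\bar\rho)$, we find
$$
\cF_0^s\big(\bar U,(q_0,0)\big)\leq C\beta\tau^{3/2}N^{-h}.
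$$
The residual of $\bar U$ is $\cN_{\ee'}(\bar U)-\cN_{\ee'}(q_0,0)$. So \eqref{lip} and Theorem \ref{T4}, with $h=h_*$, give
$$
\|m^{\ee'}(t)+t\,\cN_{\ee'}(q_0,0)\|_{\dot B^{s-1}_{p,\infty}}\leq C\beta\tau^{3/2}N^{-h_*}.
$$
We subtract the two expansions and use \eqref{lower}:
$$
|\langle n(t),\psi\rangle|\geq\big(c\kappa\beta^2\tau-C\beta\tau^{3/2}\big)\ee^{h_*}.
$$
Fixing $\tau$ small in terms of $\beta$ completes the proof of the first assertion.

\subsection{Generic data}

Let $h>h_0$. Let $F_k$ be the set of data in $\mathbb B$ for which the supremum in the second assertion is at most $k\ee^h$ for all $\ee\in]0,1]$. By the uniform bounds, every datum with rate $O(\ee^h)$ belongs to some $F_k$. Each $F_k$ is invariant under translations. By Lemma \ref{Lcomp} and uniqueness, it contains any point of $\mathbb B$ that is the limit in $\mathcal S'$ of a sequence of $F_k$ with uniformly small low frequencies. In particular, it is closed in $\mathbb B$.

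Suppose that $F_k$ contains a ball of center $U_*$ and radius $\beta$. Then it contains $U_*(\cdot-y)+U_0$ for all $y$, whenever $[U_0]<\beta$. Letting $|y|\to\infty$, we get $U_0\in F_k$. This contradicts the first assertion. So each $F_k$ is nowhere dense, and Theorem \ref{T3} is proved.\epf

\section{Appendix}

\subsection{Besov spaces}

We use the homogeneous blocks $\ddj$, the cut-offs $\dot S_j$ and the spaces $\dot B^\sigma_{p,r}\subset\mathcal S'_h$ of \cite{BCD}. The Chemin-Lerner norms are
$$
\|f\|_{\wt L^\gamma_T\dot B^\sigma_{p,r}}=\big\|2^{j\sigma}\|f_j\|_{L^\gamma_TL^p}\big\|_{\ell^r}.
$$
Bony's decomposition is $fg=T_fg+T_gf+R(f,g)$, with $T_fg=\sum_k\dot S_{k-1}f\,g_k$ and $R(f,g)=\sum_{|k-k'|\leq1}f_kg_{k'}$. We use the following standard facts (see Chapters 2 and 3 of \cite{BCD}).
\begin{itemize}
\item The elements of $B^{d/p}$ are continuous and vanish at infinity.
\item For $\sigma>0$ we have the tame estimates
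$$
\|fg\|_{B^\sigma}\leq C\big(\|f\|_{L^\infty}\|g\|_{B^\sigma}+\|g\|_{L^\infty}\|f\|_{B^\sigma}\big),\qquad\|F(f)\|_{B^\sigma}\leq C(\|f\|_{L^\infty})\|f\|_{B^\sigma},
$$
where $F$ is smooth and $F(0)=0$. The same holds in $\wt L^\infty_TB^\sigma$.
\item Transport estimate: if $u\in\cX$, $q_0\in B^{d/p}$ and $f\in L^1_TB^{d/p}$, the solution of $\p_tq+u\cdot\nabla q=f$ with datum $q_0$ satisfies $|q|_\infty<\infty$.
\end{itemize}

Let $h\in[0,h_*]$, with its indices $s$ and $r$. Bernstein's inequality gives
\begin{equation}\label{A1}
\|\dot S_kg\|_{L^\gamma_TL^\infty}\leq C2^{k(d/p-\sigma)}\|g\|_{\gamma,\sigma}\qquad\text{for }\sigma\leq s.
\end{equation}
For $|k-k'|\leq1$, it also gives
\begin{equation}\label{A2}
2^{js}\|\ddj(f_kg_{k'})\|_{L^p}\leq C2^{(j-k)(h_*-h)}\big(2^{kd/p}\|f_k\|_{L^p}\big)\big(2^{ks}\|g_{k'}\|_{L^p}\big).
\end{equation}
Indeed, we estimate the product in $L^{p/2}$ if $p\geq2$. If $p<2$, we estimate it in $L^1$, with $f_k$ in $L^{p'}$. The left-hand side vanishes unless $j\leq k+4$. So \eqref{A2} can be summed in $j$ and $k$ when $h<h_*$. When $h=h_*$, its sum in $k$ is bounded in $j$. Bony's decomposition therefore gives, for $1/\gamma=1/\gamma_1+1/\gamma_2$,
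\begin{equation}\label{prod}
\|fg\|_{\gamma,s}\leq C|f|_{\gamma_1}\|g\|_{\gamma_2,s},\qquad\|F(\rho)-F(\bar\rho)\|_{\infty,s}\leq C\|\rho-\bar\rho\|_{\infty,s}.
\end{equation}
The second bound follows from the first and Taylor's formula. Its constant depends on $F$, $|q|_\infty$, $|\bar q|_\infty$ and the lower bounds of the densities.

\begin{lem}\label{Lcom}
Let $\sigma\in\{s-1,s\}$ and $1/\gamma+1/\gamma'=1$. Let $f$ be the sum of a constant and a function with values in $B^{d/p}$. Then
$$
\big\|2^{j(\sigma+1)}\|\ddj(fg)-fg_j\|_{L^1_TL^p}\big\|_{\ell^r}\leq C|\nabla f|_\gamma\|g\|_{\gamma',\sigma}.
$$
The analogous estimate holds for time-independent functions.
\end{lem}

\pf Constants commute with $\ddj$. The terms $T_gf$ and $R(f,g)$ are bounded by \eqref{A1} and \eqref{A2}. Let $\chi_j$ be the kernel of $\ddj$. We have
$$
(\ddj T_fg-fg_j)(x)=\sum_{|k-j|\leq4}\int\chi_j(x-y)\big(\dot S_{k-1}f(y)-f(x)\big)g_k(y)\,dy.
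$$
Since $|\dot S_{k-1}f(y)-f(x)|\leq C(2^{-k}+|x-y|)\|\nabla f\|_{L^\infty}$, we obtain
\begin{equation}\label{A3}
\|\ddj T_fg-fg_j\|_{L^p}\leq C2^{-j}\|\nabla f\|_{L^\infty}\sum_{|k-j|\leq4}\|g_k\|_{L^p},
\end{equation}
which concludes the proof.\epf

\subsection{The capillary term}

Let $M$ be either $L_\ee$ or $L_\ee-L_0$. Let $M_k$ be respectively $\Lambda_k$ or $2^{2k}\min(1,\ee^22^{2k})$. We define $\cB_M(f,g)=f\nabla Mg+g\nabla Mf$ as the sum of its four paraproducts and of the symmetric remainder
$$
\sum_{|k-k'|\leq1}\big(f_k\nabla Mg_{k'}+g_{k'}\nabla Mf_k\big).
$$
We write $\cB=\cB_{L_\ee}$.

\begin{lem}\label{Lcap}
Uniformly in $\ee\geq0$,
\begin{gather}
\|\cB_M(f,f)\|_{\gamma,s-1}\leq C|f|_\infty\big\|2^{ks}M_k\|f_k\|_{L^\gamma_TL^p}\big\|_{\ell^r},\label{B1}\\
\|\cB(f,g)\|_{1,s-1}\leq C\big(|f|_\infty\|L_\ee g\|_{1,s}+|L_\ee f|_1\|g\|_{\infty,s}\big),\label{B2}\\
\big\|2^{j(s-1)}\|\ddj\cB(f,g)-f\nabla L_\ee g_j\|_{L^1_TL^p}\big\|_{\ell^r}\leq C\big(|\Delta f|_1\|g\|_{\infty,s}+|\nabla f|_2\|L_\ee g\|_{2,s-1}\big).\label{B3}
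\end{gather}
\end{lem}

\pf On the spectra of $f_k$ and $g_{k'}$, the operator $\nabla M$ is the convolution with an odd kernel $\mathcal K_k$. By \eqref{symb}, $\int|y||\mathcal K_k(y)|\,dy\leq CM_k$. Oddness gives
\begin{align*}
(f_k\nabla Mg_{k'}+g_{k'}\nabla Mf_k)(x)&=\int\mathcal K_k(y)\big(f_k(x)g_{k'}(x-y)-f_k(x+y)g_{k'}(x)\big)\,dy\\
&=-\div_x\int_0^1\!\!\int\mathcal K_k(y)\otimes y\;f_k(x+\theta y)\,g_{k'}(x+\theta y-y)\,dy\,d\theta.
\end{align*}
We apply \eqref{A2} to the translated functions. The factor $M_k$ may be attached to either of them. So the symmetric remainder is bounded by the right-hand side of \eqref{B1} when $f=g$, and by $C|L_\ee f|_1\|g\|_{\infty,s}$ when $M=L_\ee$.

By \eqref{A1}, the paraproducts $T_f\nabla Mg$ and $T_{\nabla Mg}f$ are bounded by
$$
C|f|_\infty\big\|2^{ks}M_k\|g_k\|_{L^\gamma_TL^p}\big\|_{\ell^r}.
$$
Likewise, $T_g\nabla L_\ee f$ and $T_{\nabla L_\ee f}g$ are bounded by $C|L_\ee f|_1\|g\|_{\infty,s}$. This proves \eqref{B1} and \eqref{B2}.

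For \eqref{B3}, we treat $T_f\nabla L_\ee g$ by \eqref{A3}. For $T_{\nabla L_\ee g}f$ we use $\|\nabla L_\ee g\|_{\infty,s-3}\leq C\|g\|_{\infty,s}$ and \eqref{A1}, which give the bound $C|\Delta f|_1\|g\|_{\infty,s}$. The other terms have already been estimated.\epf

By density, for $U\in E_\ee(T)$ the distribution $\frac12\cB(q,q)$ is the usual $q\nabla L_\ee q$. It equals $\nabla(qL_0q)-\nabla q\,L_0q$ if $\ee=0$, and $\ee^{-2}(\frac12\nabla q^2-q\nabla\phi_\ee*q)$ if $\ee>0$.

\subsection{Changes of variables}

The next lemma is essentially contained in \cite{D14}. We include a short proof.

\begin{lem}\label{Lchg}
Let $X={\rm id}+Y$, where $Y\in B^{d/p}$ and $\|DY\|_{B^{d/p}}$ is small enough. Then $X$ is a $\mathcal C^1$ diffeomorphism and $\|f\circ X^{\pm1}\|_{B^{d/p}}\leq C\|f\|_{B^{d/p}}$. Moreover $f\circ X^{\pm1}$ depends continuously in $B^{d/p}$ on $(f,Y,DY)\in B^{d/p}$.
\end{lem}

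\pf The first claim holds because $\|DY\|_{L^\infty}\leq1/2$. Let $J$ be the set of $\sigma>0$ for which
$$
\|f_k\circ X^{\pm1}\|_{B^\sigma}\leq C_\sigma2^{k\sigma}\|f_k\|_{L^p}\qquad\text{for all }f\text{ and }k.
$$
By interpolation, $J$ is an interval. It contains $]0,1[$, since composition is bounded on $L^p$ and on $\dot W^{1,p}$. If $\sigma\in J$ and $\sigma\leq d/p$, composition is bounded on $B^\sigma$. The identities
$$
D(f\circ X)=(Df\circ X)DX,\qquad D(f\circ X^{-1})=\big(Df\,(DX)^{-1}\big)\circ X^{-1},
$$
together with \eqref{prod}, then show that $\sigma+1\in J$. Hence $d/p$ is interior to $J$, which gives the bound. For a single block, continuity holds in $L^p$, and therefore in $B^{d/p}$ by interpolation. The general case follows by density.\epf

\end{document}
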